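\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ud{\,\textnormal{d}}
\newcommand\ii{\textnormal{i}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Small energy breathers: a short proof]
{A short proof of the decomposition of small energy breathers for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kowalczyk and Martel showed that small energy breathers of certain nonlinear Klein-Gordon
equations are close to finite sums of distant sine-Gordon breathers, and that a non resonance
condition pushes all the centers to infinity. We give a short, self-contained proof of their
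theorem. One estimate, derived from the spatial Hamiltonian, controls all the Fourier modes
in time. The nonlinearity is expanded only once, in $L^1$, and the decomposition follows
from Ascoli's theorem and an integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This note concerns real-valued solutions of
\begin{equation}\label{eq:kg}
\partial_t^2\phi=\partial_x^2\phi-\phi+U(x)\phi^2+\frac16\phi^3+p(\phi),\quad (t,x)\in\R\times\R,
\end{equation}
under the assumptions
\begin{equation}\label{eq:hyp}
U\in\mathcal S(\R,\R),\qquad p\in\mathcal C^\infty(\R,\R),\qquad
|p(s)|\leq Cs^4\ \text{ for } |s|\leq1.
\end{equation}
A \emph{breather} is a nonzero solution which is periodic in time and satisfies
$(\phi,\partial_t\phi)\in\mathcal C(\R,H^1(\R)\times L^2(\R))$.

The model case is the sine-Gordon equation $\partial_t^2\phi=\partial_x^2\phi-\sin\phi$, with its breathers
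\[
4\arctan\left(\frac\eps\omega\,\frac{\cos(\omega t)}{\cosh(\eps x)}\right),
\qquad \eps,\omega\in(0,1),\quad \eps^2+\omega^2=1.
\]
For small $\eps$, their leading term is $\eps Q(\eps x)\cos(\omega t)$, where
\[
Q(y)=\frac4{\cosh y},\qquad Q''-Q+\frac18Q^3=0.
\]

Away from the integrable case, breathers are expected to be rare. Coron \cite{Co} bounded
their period from below. Segur and Kruskal \cite{SK} found, by a formal expansion, an
exponentially small obstruction to small breathers of the $\phi^4$ model. The exceptional
nature of the sine-Gordon family was established in \cite{BMW,De,Ki}. Gomide, Guardia, Seara
and Zeng \cite{GGSZ} excluded small single-bump breathers for generic odd analytic nonlinearities.

Kowalczyk and Martel \cite{KM1} described the shape that small breathers of \eqref{eq:kg}
must have if they exist. In \cite{KM2}, they adapted their strategy to a quadratic term which
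is not localized. Our purpose is to give a simpler proof of the main result of \cite{KM1},
which reads as follows.

\begin{theorem}[{\cite[Theorem 1]{KM1}}]\label{thm:1}
Under \eqref{eq:hyp}, consider breathers $\phi_k$ of \eqref{eq:kg}, with periods $T_k$, such that
\begin{enumerate}[label=\textnormal{(H\arabic*)}]
\item $\sup_kT_k<+\infty$;
\item $\alpha_k:=\sup_{t\in\R}\|\phi_k(t)\|_{H^1}^2\to0$ as $k\to+\infty$;
\item $\frac1{T_k}\int_0^{T_k}\|\phi_k(t)\|_{L^\infty}^2\ud t\geq c\,\alpha_k^2$, where $c>0$ does not depend on $k$.
\end{enumerate}
Then the following statements hold along a subsequence.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{th:i} \emph{Period.} For some integer $n_\star\geq1$ and some $\lambda>0$,
\[
\frac{T_k}{2\pi n_\star}=1+\frac\lambda2\alpha_k^2+o(\alpha_k^2).
\]
\item\label{th:ii} \emph{Decomposition.} Set $\omega_k=2\pi n_\star/T_k$ and $\eps_k=\sqrt{1-\omega_k^2}$.
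One can find an integer $J\geq1$, phases $\theta_j\in[0,2\pi)$ and centers $r_{j,k}\in\R$, $1\leq j\leq J$,
with $|r_{i,k}-r_{j,k}|\to+\infty$ for $i\neq j$ and
\[
\lim_{k\to+\infty}\eps_k^{-1}\sup_{t\in\R}\int\biggl|\phi_k(t,x)-\eps_k\sum_{j=1}^J
Q(\eps_kx-r_{j,k})\cos(\omega_kt-\theta_j)\biggr|^2\ud x=0.
\]
\item\label{th:iii} \emph{Fermi golden rule.} When $\widehat U(\sqrt3)\neq0$, every center satisfies
$|r_{j,k}|\to+\infty$, and for each $L>0$,
\[
\lim_{k\to+\infty}\eps_k^{-1}\sup_{t\in\R}\int_{|x|<L/\eps_k}|\phi_k(t,x)|^2\ud x=0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof uses less than \eqref{eq:hyp}. It is enough that $U$ be $\mathcal C^1$ with
$U,\,xU'\in L^1(\R)$, and that $p$ be continuous with $|p(s)|\leq Cs^4$ on $[-1,1]$.
\end{remark}

\subsection{Sketch of the proof}
We keep the plan of \cite{KM1}, whose first part has its origin in \cite{SK,GGSZ}:
one Fourier mode $n_\star$ dominates, and it approximately solves the equation of $Q$.
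Deducing \ref{th:iii} from the equation of the mode $2n_\star$ is also an idea of \cite{KM1}.
No result of these papers is used. The proof is simplified in three places.

First, all the a priori bounds come from one inequality (Lemma~\ref{le:energy}). We obtain it
from the Hamiltonian of \eqref{eq:kg} seen as an evolution equation in $x$, a classical point
of view \cite{Co,We,GGSZ}. The quadratic part of this Hamiltonian fails to be positive on
finitely many modes only, and these modes solve coercive equations. The estimate is then
closed by the Gagliardo-Nirenberg inequality, as in \cite[Lemma 1]{KM1}. It does the work of
the two virial computations, the conservation of energy and the separate mode estimates of
\cite[Lemmas 1, 3 and 5]{KM1}.

Second, errors are measured in $L^1$ only. The rescaled potential $\alpha^{-1}U(y/\alpha)$ is
bounded in $L^1$ but not in $L^2$. In \cite{KM1}, the $L^1$ norm serves for the mode $2n_\star$,
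while the mode $n_\star$ is treated in $L^2$, which requires another expansion and pointwise
bounds by variation of constants \cite[Lemmas 4 and 6]{KM1}. Here, one remainder estimate
covers both modes (Lemma~\ref{le:source}).

Third, we avoid the Palais-Smale iteration of \cite[Proposition 1]{KM1}. From
concentration-compactness \cite{BC,Li}, we retain the idea of collecting all the nonzero
limits of translates. This makes the remainder small in $L^\infty$. Since the remainder
solves a coercive equation whose source is \emph{bounded} in $L^1$, it is then small in $H^1$
(Lemma~\ref{le:conv}). The Brezis-Lieb lemma and the estimates of interaction terms are no
longer needed.

\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R)$ in the space variable,
$\widehat U(\xi)=\int U(x)e^{-\ii\xi x}\ud x$, and $\langle g\rangle=\frac1T\int_0^Tg\ud t$
for the mean of a $T$-periodic function. Recall that
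\begin{equation}\label{eq:GN}
\|g\|_\infty^2\leq\|g\|_2\|g'\|_2\leq\|g\|_{H^1}^2,\qquad g\in H^1(\R,\mathbb C).
\end{equation}
We set
\[
q(x,\phi)=U(x)\phi^2+\frac16\phi^3+p(\phi),\qquad G(x,\phi)=\int_0^\phi q(x,s)\ud s.
\]
For $\lambda>0$, the function $Q_\lambda(y)=\sqrt\lambda\,Q(\sqrt\lambda\,y)$ solves
$Q_\lambda''-\lambda Q_\lambda+\frac18Q_\lambda^3=0$.
The constants implied by $\lesssim$ never depend on $k$, $n$ or $t$.

\section{An energy bound}\label{se:energy}

Let $\phi$ be a breather of period $T\leq T_0$ with $\alpha=\sup_t\|\phi(t)\|_{H^1}^2\leq1$.
In this section, constants depend only on $U$, $p$ and $T_0$.
By \eqref{eq:GN}, $|\phi|\leq1$, so that $|q|\lesssim|U|\phi^2+|\phi|^3$ and
$|G|\lesssim|U||\phi|^3+\phi^4$. Hence, at each time,
\begin{equation}\label{eq:qG}
\|q(\cdot,\phi)\|_1\lesssim\|\phi\|_\infty^2+\alpha\|\phi\|_\infty,\qquad
\|G(\cdot,\phi)\|_1\lesssim\|\phi\|_\infty^3+\alpha\|\phi\|_\infty^2.
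\end{equation}
For $n\in\Z$, the Fourier coefficients
\[
a_n=\bigl\langle\phi\,e^{-2\ii\pi nt/T}\bigr\rangle\in H^1,\qquad
f_n=\bigl\langle q(\cdot,\phi)\,e^{-2\ii\pi nt/T}\bigr\rangle\in L^1\cap L^2
\]
satisfy $a_{-n}=\overline{a_n}$ and
\begin{equation}\label{eq:an}
a_n''+\mu_na_n+f_n=0,\qquad\mu_n=\Bigl(\frac{2\pi n}T\Bigr)^2-1.
\end{equation}
In particular, $a_n\in H^2$.

\begin{lemma}\label{le:energy}
We have
\[
D:=\sum_{n\in\Z}\bigl(\|a_n'\|_2^2+|\mu_n|\,\|a_n\|_2^2\bigr)\lesssim\alpha^3,\qquad
M:=\bigl\langle\|\phi\|_\infty^4\bigr\rangle^{1/4}\lesssim\alpha.
\]
\end{lemma}

\begin{proof}
The identity
\[
2(\partial_t^2\phi-\partial_x^2\phi)\,\partial_x\phi
=2\partial_t(\partial_t\phi\,\partial_x\phi)-\partial_x\bigl((\partial_t\phi)^2+(\partial_x\phi)^2\bigr)
\]
holds in the sense of distributions, by mollification, because $\phi\in H^1_{\rm loc}(\R^2)$ and
$\partial_t^2\phi-\partial_x^2\phi\in L^2_{\rm loc}(\R^2)$. By \eqref{eq:kg}, its left-hand side
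equals $\partial_x\bigl(2G(x,\phi)-\phi^2\bigr)-\frac23U'\phi^3$. Taking the mean in time, we find
\[
\mathcal H'=\frac23U'\langle\phi^3\rangle,\quad\text{where}\quad
\mathcal H(x)=\bigl\langle(\partial_t\phi)^2+(\partial_x\phi)^2-\phi^2+2G(x,\phi)\bigr\rangle.
\]
As $\mathcal H\in L^1$, the quantity $R(|\mathcal H(R)|+|\mathcal H(-R)|)$ tends to $0$ along some
sequence $R\to+\infty$. Integrating by parts on $[-R,R]$ and passing to the limit gives
$\int\mathcal H=-\frac23\int xU'\langle\phi^3\rangle\lesssim M^3$.
By Parseval's identity and \eqref{eq:qG}, it follows that
\begin{equation}\label{eq:signed}
\sum_{n\in\Z}\bigl(\|a_n'\|_2^2+\mu_n\|a_n\|_2^2\bigr)
=\int\mathcal H-2\int\langle G(x,\phi)\rangle\lesssim M^3+\alpha M^2.
\end{equation}

There are at most $1+T_0/\pi$ indices with $\mu_n<0$. For each of them, we multiply
\eqref{eq:an} by $\overline{a_n}$, integrate and use \eqref{eq:qG}:
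\[
\|a_n'\|_2^2+|\mu_n|\,\|a_n\|_2^2=\int f_n\overline{a_n}\leq\|f_n\|_1\|a_n\|_\infty
\lesssim(M^2+\alpha M)M.
\]
Adding twice these inequalities to \eqref{eq:signed}, we get $D\lesssim M^3+\alpha M^2$.
Finally, by \eqref{eq:GN},
\[
M^4\leq\alpha\bigl\langle\|\partial_x\phi\|_2^2\bigr\rangle\leq\alpha D\lesssim\alpha M^3+\alpha^2M^2.
\]
Thus $M\lesssim\alpha$, and then $D\lesssim\alpha^3$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

From now on, $k$ is large and subsequences are not relabeled. We apply
Section~\ref{se:energy} to $\phi_k$, omitting the index $k$ in $a_n$, $f_n$ and $\mu_n$.

\subsection{The dominant mode}

\begin{lemma}\label{le:mode}
Along a subsequence, $T_k\to2\pi n_\star$ for some integer $n_\star\geq1$. Define
\[
\omega_k=\frac{2\pi n_\star}{T_k},\qquad
\lambda_k=\frac{1-\omega_k^2}{\alpha_k^2},\qquad
u_k(y)=\frac2{\alpha_k}\,a_{n_\star}\Bigl(\frac y{\alpha_k}\Bigr),
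\]
and write $\phi_k=\phi_{k,\star}+\phi_{k,\perp}$, where
\[
\phi_{k,\star}(t,x)=2\RE\bigl(a_{n_\star}(x)e^{\ii\omega_kt}\bigr)
=\alpha_k\RE\bigl(u_k(\alpha_kx)e^{\ii\omega_kt}\bigr).
\]
Then
\begin{gather}
\sup_{t\in\R}\|\phi_{k,\perp}(t)\|_2^2+\bigl\langle\|\phi_{k,\perp}\|_\infty^2\bigr\rangle\lesssim\alpha_k^3,\label{eq:perp}\\
\|u_k\|_{H^1}\lesssim1,\qquad\|u_k\|_\infty\gtrsim1,\qquad|\lambda_k|\lesssim1.\label{eq:u}
\end{gather}
\end{lemma}

\begin{proof}
By (H1), we may suppose that $\tau_k=T_k/(2\pi)$ has a limit $\tau\geq0$. Let
$\mathcal N=\{0\}\cup\{n\in\Z:|n|\neq\tau\}$. We have $\mu_0=-1$, and
$\mu_n=n^2\tau_k^{-2}(1-\tau_k^2/n^2)$ for $n\neq0$. Since $|1-\tau^2/n^2|$ has a positive
lower bound on $\mathcal N\setminus\{0\}$, we obtain $|\mu_n|\gtrsim1+n^2$ on $\mathcal N$.
Lemma~\ref{le:energy} gives
\[
\sum_{n\in\mathcal N}\bigl(\|a_n'\|_2^2+(1+n^2)\|a_n\|_2^2\bigr)\lesssim\alpha_k^3.
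\]
Let $\psi_k=\sum_{n\in\mathcal N}a_ne^{\ii nt/\tau_k}$. By the Cauchy-Schwarz inequality,
\eqref{eq:GN} and Parseval's identity,
\[
\sup_t\|\psi_k(t)\|_2\leq\sum_{n\in\mathcal N}\|a_n\|_2\lesssim\alpha_k^{3/2},\qquad
\bigl\langle\|\psi_k\|_\infty^2\bigr\rangle\leq\sum_{n\in\mathcal N}\|a_n\|_{H^1}^2\lesssim\alpha_k^3.
\]
In view of (H3), $\psi_k\neq\phi_k$, so $\mathcal N\neq\Z$. This means that $\tau$ is a positive
integer $n_\star$. Then $\psi_k=\phi_{k,\perp}$, which proves \eqref{eq:perp}.

By (H3) and \eqref{eq:perp}, $\sqrt c\,\alpha_k\leq\alpha_k\|u_k\|_\infty+O(\alpha_k^{3/2})$, so
$\|u_k\|_\infty\gtrsim1$. The inequality $\|a_{n_\star}\|_2^2\leq\alpha_k$ reads $\|u_k\|_2\leq2$,
and the term $n=n_\star$ of $D$ gives
\[
\|u_k'\|_2^2+|\lambda_k|\,\|u_k\|_2^2\lesssim1.
\]
Now \eqref{eq:GN} shows that $\|u_k\|_2\gtrsim1$, and \eqref{eq:u} follows.
\end{proof}

\subsection{Equation of the dominant mode}

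\begin{lemma}\label{le:source}
We have
\begin{equation}\label{eq:source}
\Bigl\|f_{n_\star}-\frac12|a_{n_\star}|^2a_{n_\star}\Bigr\|_1
+\bigl\|f_{2n_\star}-Ua_{n_\star}^2\bigr\|_1\lesssim\alpha_k^{5/2}.
\end{equation}
As a consequence,
\begin{equation}\label{eq:ode}
u_k''-\lambda_ku_k+\frac18|u_k|^2u_k=E_k,\qquad\|E_k\|_1\lesssim\alpha_k^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier coefficients of order $n_\star$ and $2n_\star$ of
$U\phi_{k,\star}^2+\frac16\phi_{k,\star}^3$ are $\frac12|a_{n_\star}|^2a_{n_\star}$ and
$Ua_{n_\star}^2$. So the left-hand side of \eqref{eq:source} is at most
$2\langle\|R_k\|_1\rangle$, where $R_k=q(x,\phi_k)-U\phi_{k,\star}^2-\frac16\phi_{k,\star}^3$. Pointwise,
\[
|R_k|\lesssim|\phi_{k,\perp}|\Bigl(|U|\bigl(|\phi_k|+|\phi_{k,\star}|\bigr)+\phi_k^2+\phi_{k,\star}^2\Bigr)+\phi_k^4.
\]
By \eqref{eq:u}, $\|\phi_{k,\star}\|_\infty+\|\phi_{k,\star}\|_2^2\lesssim\alpha_k$ at each time. Therefore
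\[
\|R_k\|_1\lesssim\|\phi_{k,\perp}\|_\infty\bigl(\|\phi_k\|_\infty+\alpha_k\bigr)+\alpha_k\|\phi_k\|_\infty^2.
\]
The Cauchy-Schwarz inequality in time, \eqref{eq:perp} and the bound $M\lesssim\alpha_k$ yield
$\langle\|R_k\|_1\rangle\lesssim\alpha_k^{5/2}$, whence \eqref{eq:source}. By \eqref{eq:an},
$E_k(y)=\alpha_k^{-3}\bigl(|a_{n_\star}|^2a_{n_\star}-2f_{n_\star}\bigr)(y/\alpha_k)$, which gives \eqref{eq:ode}.
\end{proof}

\subsection{Asymptotics of the period}
By \eqref{eq:u}, we may suppose that $\lambda_k$ has a limit $\lambda\in\R$.

\begin{lemma}\label{le:limit}
Let $z_k\in\R$ be such that $|u_k(z_k)|\geq\delta>0$ along a subsequence. Then $\lambda>0$, and
there are $z\in\R$ and $\theta\in[0,2\pi)$ such that, along a further subsequence,
\[
u_k(\cdot+z_k+z)\to e^{-\ii\theta}Q_\lambda\quad\text{locally uniformly.}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:u} and Ascoli's theorem, a subsequence of $u_k(\cdot+z_k)$ converges weakly in $H^1$
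and locally uniformly to some $A\in H^1$ with $A(0)\neq0$. By \eqref{eq:ode},
\[
A''-\lambda A+\frac18|A|^2A=0.
\]
Hence $A\in\mathcal C^2\cap H^2$, and $A$, $A'$ tend to $0$ at infinity. The two first integrals
of this equation must then vanish:
\[
\IM\bigl(\overline AA'\bigr)=0,\qquad|A'|^2-\lambda|A|^2+\frac1{16}|A|^4=0.
\]
At a point $z$ where $|A|$ is maximal, we also have $\RE(\overline AA')=0$. It follows that
$A'(z)=0$ and $|A(z)|^2=16\lambda$. Thus $\lambda>0$ and $A(z)=4\sqrt\lambda\,e^{-\ii\theta}$ for
some $\theta$. By uniqueness for the Cauchy problem, $A(\cdot+z)=e^{-\ii\theta}Q_\lambda$.
\end{proof}

Since $\|u_k\|_\infty\gtrsim1$, the lemma applies to at least one sequence $\{z_k\}_k$, so $\lambda>0$.
Assertion \ref{th:i} follows from
\[
\frac{T_k}{2\pi n_\star}=(1-\lambda_k\alpha_k^2)^{-1/2}=1+\frac\lambda2\alpha_k^2+o(\alpha_k^2).
\]

\subsection{Decomposition of the dominant mode}

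\begin{lemma}\label{le:conv}
There are $J\geq1$, $\theta_j\in[0,2\pi)$ and $y_{j,k}\in\R$, $1\leq j\leq J$, such that along a subsequence,
\begin{equation}\label{eq:bumps}
u_k(\cdot+y_{j,k})\to e^{-\ii\theta_j}Q_\lambda\ \text{ locally uniformly},\qquad
|y_{i,k}-y_{j,k}|\to+\infty\ \text{ for }i\neq j,
\end{equation}
and
\[
w_k:=u_k-\sum_{j=1}^Je^{-\ii\theta_j}Q_{\lambda_k}(\cdot-y_{j,k})\to0\quad\text{in }H^1.
\]
\end{lemma}

\begin{proof}
Call $J$ admissible if \eqref{eq:bumps} holds for some choice of subsequence, phases and centers.
By Lemma~\ref{le:limit}, $J=1$ is admissible. If $J$ is admissible and $R>0$, the intervals
$[y_{j,k}-R,y_{j,k}+R]$ are eventually disjoint, so
$J\int_{-R}^RQ_\lambda^2\leq\sup_k\|u_k\|_2^2\leq4$. There is thus a largest admissible $J$.
We fix it, together with a corresponding subsequence, phases and centers.

We claim that $\|w_k\|_\infty\to0$. If not, $|w_k(z_k)|\geq\delta>0$ along a subsequence, for some points $z_k$.
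By \eqref{eq:bumps}, $w_k(\cdot+y_{j,k})\to0$ locally uniformly, so $|z_k-y_{j,k}|\to+\infty$ for
every $j$. Then $u_k(z_k)-w_k(z_k)\to0$, and Lemma~\ref{le:limit} provides a new center
$y_{J+1,k}=z_k+z$. This makes $J+1$ admissible, a contradiction.

By \eqref{eq:ode} and the equation of $Q_{\lambda_k}$, the function $w_k\in H^2$ satisfies
\[
-w_k''+\lambda_kw_k=\frac18|u_k|^2u_k-\frac18\sum_{j=1}^Je^{-\ii\theta_j}Q_{\lambda_k}^3(\cdot-y_{j,k})-E_k.
\]
Each term on the right is bounded in $L^1$. Multiplying by $\overline{w_k}$ and integrating, we obtain
\[
\|w_k'\|_2^2+\lambda_k\|w_k\|_2^2\lesssim\|w_k\|_\infty\to0.
\]
As $\lambda_k\to\lambda>0$, the lemma is proved.
\end{proof}

Set $r_{j,k}=\sqrt{\lambda_k}\,y_{j,k}$, so that $|r_{i,k}-r_{j,k}|\to+\infty$ for $i\neq j$.
Since $\eps_k=\sqrt{\lambda_k}\,\alpha_k$, we have the exact formula
\[
\phi_k(t,x)-\eps_k\sum_{j=1}^JQ(\eps_kx-r_{j,k})\cos(\omega_kt-\theta_j)
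=\alpha_k\RE\bigl(w_k(\alpha_kx)e^{\ii\omega_kt}\bigr)+\phi_{k,\perp}(t,x).
\]
By \eqref{eq:perp} and Lemma~\ref{le:conv}, the squared $L^2$ norm of the right-hand side is
$O(\alpha_k\|w_k\|_2^2+\alpha_k^3)=o(\eps_k)$, uniformly in $t$. This is \ref{th:ii}.

\subsection{The Fermi golden rule}
Let $\kappa_k=\sqrt{\mu_{2n_\star}}=\sqrt{4\omega_k^2-1}$, which tends to $\sqrt3$.
For $n=2n_\star$, equation \eqref{eq:an} can be written
\[
\Bigl(\bigl(a_{2n_\star}'+\ii\kappa_ka_{2n_\star}\bigr)e^{-\ii\kappa_kx}\Bigr)'=-f_{2n_\star}e^{-\ii\kappa_kx}.
\]
Since $a_{2n_\star}\in H^2$ and $f_{2n_\star}\in L^1$, integration gives
$\int f_{2n_\star}e^{-\ii\kappa_kx}\ud x=0$. By \eqref{eq:source} and the definition of $u_k$,
\begin{equation}\label{eq:fgr}
\biggl|\int U(x)\,u_k(\alpha_kx)^2e^{-\ii\kappa_kx}\ud x\biggr|\lesssim\alpha_k^{1/2}.
\end{equation}

Suppose that $|r_{j,k}|$ does not tend to $+\infty$ for some $j$. Along a subsequence, $y_{j,k}$ then
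has a limit $y_\infty\in\R$, and \eqref{eq:bumps} shows that
$u_k(\alpha_kx)\to e^{-\ii\theta_j}Q_\lambda(-y_\infty)$ for every $x$.
The functions $u_k$ are uniformly bounded, so dominated convergence in \eqref{eq:fgr} gives
\[
e^{-2\ii\theta_j}Q_\lambda(-y_\infty)^2\,\widehat U(\sqrt3)=0,
\]
that is, $\widehat U(\sqrt3)=0$.

Therefore, if $\widehat U(\sqrt3)\neq0$, then $|r_{j,k}|\to+\infty$ for all $j$. In that case,
\ref{th:ii} implies, for each $L>0$,
\[
\eps_k^{-1}\sup_{t\in\R}\int_{|x|<L/\eps_k}|\phi_k(t,x)|^2\ud x
\leq2J\sum_{j=1}^J\int_{-L}^LQ^2(y-r_{j,k})\ud y+o(1)\to0.
\]
This proves \ref{th:iii} and completes the proof of Theorem~\ref{thm:1}. \qed

\end{document}
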